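\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\mathsf{n}}

\title{The exact worst-case convergence rate of the gradient method under the Polyak--\L ojasiewicz inequality for all constant step lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case rate of the gradient method on smooth functions that satisfy the Polyak--\L ojasiewicz inequality. The result covers every constant step length and every number of iterations, for convex as well as non-convex functions. Each bound is attained by a function of two variables. We also find the optimal constant step length, and show that this function class has no semialgebraic interpolation conditions in general.
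\end{abstract}

\section{Introduction}

We study the problem
\[
f^\star=\inf_{x\in\R^n} f(x),
\]
where $f$ is differentiable and $f^\star$ is finite. We assume that the curvature of $f$ lies in $[m,L]$ for some $m\le0<L$, meaning that $f-\frac m2\|\cdot\|^2$ and $\frac L2\|\cdot\|^2-f$ are convex. The choice $m=-L$ gives all functions with an $L$-Lipschitz gradient ($L$-smooth functions), and $m=0$ gives the convex ones among them. We also assume the Polyak--\L ojasiewicz (P\L) inequality
\begin{equation}\label{PL}
\|\nabla f(x)\|^2\ge 2\mu\,(f(x)-f^\star)\qquad\forall x\in\R^n,
\end{equation}
where $0<\mu<L$. The class of these functions is denoted by $\mathcal P_{m,L,\mu}(\R^n)$. Inequality \eqref{PL} is the standard assumption for proving linear convergence without strong convexity \cite{KNS}. The basic method in this setting is Algorithm~\ref{Alg}.

\begin{algorithm}
\caption{Gradient method with a constant step length}\label{Alg}
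\begin{algorithmic}
\State Input: $x^1\in\R^n$, $t>0$ and $N$.
\State For $k=1,\dots,N$, compute $x^{k+1}=x^k-t\nabla f(x^k)$.
\end{algorithmic}
\end{algorithm}

Polyak \cite{Polyak} showed in 1963 that, for $t<2/L$, each step multiplies $f-f^\star$ by at most $1-\mu t(2-Lt)$. The order $L/\mu$ of the resulting iteration count cannot be improved by any first-order method on $L$-smooth P\L\ functions \cite{YFL}. The exact rate of Algorithm~\ref{Alg} has remained open.

Abbaszadehpeivasti, de Klerk and Zamani \cite{AKZ22} applied performance estimation \cite{DT} to the gradient norm on $L$-smooth functions. They added up non-convex interpolation inequalities with explicit multipliers, and matched the bound by an example for short steps. In \cite{AKZ23} they applied such multipliers to one step on $\mathcal P_{m,L,\mu}$. For $m=-L$ and $1/L\le t\le\sqrt3/L$, their factor is
\begin{equation}\label{old}
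1-\frac{\mu t\,(4-L^2t^2)}{2+\mu t}.
\end{equation}
Rubbens, Hendrickx and Taylor \cite{RHT} obtained better numerical bounds by requiring that the data extend to one further point. Recently, Hong and Ling \cite{HL} analysed the $N$-step version of the relaxation in \cite{AKZ23} and proved that \eqref{old} is its asymptotic factor for all $1/L<t<2/L$. They point out that these are only upper bounds, since neither interpolation conditions nor matching functions are known.

In this paper we settle the question. We give a function $\sigma(t)$, described by trigonometric equations in Definition~\ref{def:adm}, such that
\begin{equation}\label{main}
f(x^{N+1})-f^\star\le\sigma(t)^{2N}\left(f(x^1)-f^\star\right)
\end{equation}
for all $t>0$ and all $N$. For every $t$, one function on $\R^2$ gives equality for all $N$. The difficulty lies in the long steps $t>1/L$, where the worst case is in general not a quadratic and where the optimal step length is found. For $m=-L$ and $\mu/L\to0$, the optimal step length and its factor satisfy
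\[
Lt^\star\to1.843\ldots,\qquad \sigma(t^\star)^2=1-(2.858\ldots+o(1))\,\frac\mu L .
\]
The corresponding numbers for \eqref{old} are $1.154\ldots$ and $1.539\ldots$.

Our proof follows the scheme of \cite{AKZ22}, but imposes the interpolation and P\L\ inequalities along a whole curve of points that the method never visits. The use of extra points is in the spirit of \cite{RHT}. Our points are proximal points, and we differentiate along them by the Hamilton--Jacobi identity for the Moreau envelope. Chen, Chewi, Salim and Wibisono \cite{CCSW} used that identity to analyse the proximal point method under \eqref{PL}, and the easy case $t\le1/L$ below is an adaptation of their argument.

\subsubsection*{Outline}
Section~\ref{sec:pep} states the performance estimation problem and introduces the auxiliary points. Section~\ref{sec:rate} proves \eqref{main}, shows that it is exact, and derives the optimal step length. Section~\ref{sec:end} lists some open questions.

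\subsubsection*{Notation}
Inner products and norms are Euclidean. We abbreviate $f^k=f(x^k)$ and $g^k=\nabla f(x^k)$. Replacing $f$ by $(f-f^\star)/L$ changes $(m,\mu,t)$ into $(m/L,\mu/L,Lt)$. We therefore assume from now on that $L=1$ and $f^\star=0$, write $\mathcal P$ for the resulting class, and set
\[
\nu=\frac{\mu}{1-\mu},\qquad \rho=\frac{-m}{1-m}\in[0,1),\qquad \omega=\sqrt{\frac{\nu}{\nu+\rho}}\in(0,1].
\]

\section{Performance estimation}\label{sec:pep}

The quantity to be computed is the optimal value of
\begin{equation}\label{PEP}
\begin{aligned}
\sup\ \ & f(x^{N+1})/f(x^1)\\
\text{s.t.}\ \ & f\in\mathcal P,\quad x^1\in\R^n,\quad f(x^1)>0,\\
& x^{k+1}=x^k-t\nabla f(x^k),\qquad k\in\{1,\dots,N\}.
\end{aligned}
\end{equation}
The curvature constraint has an exact finite description. We state it in variables that suit our purpose.

\begin{theorem}[{\cite[Theorem 4]{THG}, \cite[Theorem 3.1]{RGP}}]\label{thm:int}
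Given finitely many triples $(x^i,g^i,f^i)$, put $y^i=x^i-g^i$ and $u^i=f^i-\frac12\|g^i\|^2$. Some function with curvature in $[m,1]$ has value $f^i$ and gradient $g^i$ at each $x^i$ if and only if
\begin{equation}\label{int}
u^i\ge u^j+\langle g^j,y^i-y^j\rangle-\tfrac\rho2\|y^i-y^j\|^2\qquad\text{for all } i,j.
\end{equation}
\end{theorem}

Indeed, \eqref{int} is the usual interpolation condition for the convex $(1-m)$-smooth function $\frac12\|\cdot\|^2-f$. The relaxations in \cite{AKZ23,HL} impose \eqref{int} and \eqref{PL} at the iterates only. We impose them at the following points as well.

Fix $f\in\mathcal P$ and $x^1$. Note that $u^1\ge f(x^1-g^1)\ge0$. Let $\eta\in\R$, and let $\lambda>0$ satisfy $\rho\lambda<1$. The function $\frac12\|\cdot\|^2+(\lambda-1)f$ is strongly convex with modulus $\min\{\lambda,(1-m)(1-\rho\lambda)\}$. Hence the equation
\begin{equation}\label{aux}
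z+(\lambda-1)\nabla f(z)=x^1-(1+\eta)g^1
\end{equation}
has a unique solution $z$, which is locally Lipschitz in $(\lambda,\eta)$. We put
\[
g=\nabla f(z),\qquad F(\lambda,\eta)=f(z)+\tfrac{\lambda-1}2\|g\|^2,\qquad
D=F-u^1+\eta\left(1+\tfrac\rho2\eta\right)\|g^1\|^2.
\]
The value to be bounded is $f^2=F(1,t-1)$.

\begin{proposition}\label{prop:aux}
For all $(\lambda,\eta)$ as above,
\begin{align}
\lambda(1+\rho\eta)\langle g,g^1\rangle-\tfrac\lambda2(1-\rho\lambda)\|g\|^2+D&\ge0,\label{I1}\\
u^1+\tfrac{\eta^2}{2\lambda}\|g^1\|^2-F&\ge0,\label{I2}\\
(1+\nu\lambda)\|g\|^2-2\nu F&\ge0.\label{I3}
\end{align}
Along any continuously differentiable path of such pairs, $F$ is locally Lipschitz and
\begin{equation}\label{HJ}
F'=-\tfrac12\lambda'\|g\|^2-\eta'\langle g,g^1\rangle
\end{equation}
almost everywhere. Moreover,
\begin{equation}\label{vert}
F(1,\eta)\le(1-\mu+\mu\lambda)F(\lambda,\eta)\qquad\text{for }0<\lambda\le1.
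\end{equation}
\end{proposition}

\begin{proof}
At $z$, the variables of Theorem~\ref{thm:int} are $y=y^1-\lambda g-\eta g^1$ and $u=F-\frac\lambda2\|g\|^2$. Inequality \eqref{int}, with $z$ as point $i$ and $x^1$ as point $j$, is \eqref{I1}. Exchanging the two points and replacing $\rho$ by the larger number $1/\lambda$ gives \eqref{I2}. Inequality \eqref{I3} is \eqref{PL} at $z$.

Differentiating \eqref{aux} gives $z'+(\lambda-1)g'=-\lambda'g-\eta'g^1$. Since $F'=\langle g,z'+(\lambda-1)g'\rangle+\frac12\lambda'\|g\|^2$, we obtain \eqref{HJ}. By \eqref{I3} and \eqref{HJ}, $(1+\nu\lambda)F$ is non-increasing in $\lambda$ for fixed $\eta$. This proves \eqref{vert}.
\end{proof}

\section{Worst-case convergence rate}\label{sec:rate}

A dual certificate for \eqref{PEP} now consists of a path in the $(\lambda,\eta)$-plane and multipliers for \eqref{I1} and \eqref{I3} along it. We first describe the path. For a parameter $T\ge0$, define the following functions of an angle $\varphi$:
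\begin{gather*}
c=\cos\varphi-T\sin\varphi,\qquad s=\sin\varphi+T\cos\varphi,\\
C=\cos\omega\varphi-\omega T\sin\omega\varphi,\qquad S=\frac{\sin\omega\varphi}{\omega}+T\cos\omega\varphi,\\
q=\begin{cases}(S-s)/\rho&\text{if }\rho>0,\\ (\sin\varphi-\varphi c)/(2\nu)&\text{if }\rho=0,\end{cases}\qquad p=q'.
\end{gather*}
They satisfy $p(0)=q(0)=0$, $c^2+s^2=1+T^2$, and
\begin{equation}\label{ode}
\begin{gathered}
c'=-s,\quad s'=c,\quad C'=-\omega^2S,\quad S'=C,\quad p'=\tfrac{\omega^2}\nu S-q,\\
C=c+\rho p,\qquad S=s+\rho q.
\end{gathered}
\end{equation}
On the interval $J_T=(0,\frac\pi2-\arctan T)$ we have $s,S>0$ and $0<c\le C<1$. The path is
\begin{equation}\label{path}
\eta=\frac qs,\qquad\lambda=\frac{p-\eta c}{C},\qquad\varphi\in J_T.
\end{equation}

\begin{lemma}\label{lem}
On $J_T$, the functions $\lambda$ and $\eta$ increase strictly from $0$, and $\rho\lambda<1$. The equation $\lambda=1+Tc/s$ has a unique root $\theta_T\in J_T$, which depends continuously on $T$. Let
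\[
h(T)=\left(1+\eta+TC/s\right)\big|_{\varphi=\theta_T},
\]
and let $b\in(0,1)$ solve $(\nu+\rho)b^2+(1+\nu-\rho)b=1$. Then $h(T)\to1+b$ and $C(\theta_T)\to b$ as $T\to\infty$.
\end{lemma}

\begin{proof}
From \eqref{ode} we get $(ps-qc)'=\frac{\omega^2}\nu sS$, and then
\begin{gather}
\lambda=\frac{\omega^2}{\nu sC}\int_0^\varphi sS,\qquad
1+\rho\eta=\frac Ss,\qquad 1-\rho\lambda=\frac{Sc}{sC},\label{id1}\\
\eta'=\frac{\lambda C}s,\qquad
\lambda'=\frac{\omega^2S}{\nu C}(1+\nu\lambda)-\frac{\lambda c}s.\label{id2}
\end{gather}
Thus $\lambda>0$, $\rho\lambda<1$ and $\eta'>0$. As $\varphi\downarrow0$, both $s$ and $S$ have exact order $T+\varphi$. Hence $\lambda$ has exact order $\varphi S$, and $\eta=O(\varphi^2)$.

Since $c$ decreases and $S$ increases, $c\int_0^\varphi sS\le S\int_0^\varphi sc\le\frac12Ss^2$. Therefore $\frac{\lambda c}s\le\frac{\omega^2S}{2\nu C}$, and $\lambda'>0$. At the right end of $J_T$, \eqref{id1} shows that $\lambda$ tends to $1/\rho>1$ if $\rho>0$, and to $\infty$ if $\rho=0$. The function $Tc/s$ is non-increasing and tends to $0$ there. This gives existence, uniqueness and continuity of $\theta_T$.

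We have $0<T\theta_T<1$. Let $T\to\infty$ along a sequence with $T\theta_T\to\alpha$. At $\varphi=\theta_T$,
\[
c\to1-\alpha,\qquad C\to\bar b:=1-\omega^2\alpha\ge0,\qquad s/T\to1,\qquad p\to\omega^2\alpha/\nu,\qquad q\to0 .
\]
Hence $h(T)\to1+\bar b$. The identity $p=\lambda C+\eta c=C+(h(T)-1)c$ gives $1-\bar b=\nu\bar b(2-\alpha)$ in the limit. Substituting $\alpha=(1-\bar b)(\nu+\rho)/\nu$ yields the quadratic equation for $b$, so $\bar b=b$.
\end{proof}

\begin{definition}\label{def:adm}
A pair $(t,\sigma)$ is \emph{admissible} in each of the following cases. In (b) and (c), all functions are evaluated at $\varphi=\theta$.
\begin{enumerate}[(a)]
\item $0<t\le1$ and $\sigma=1-\mu t$.
\item $t=1+\eta$ and $\sigma=(1-\mu+\mu\lambda)C$, where $T=0$ and $0<\theta\le\theta_0$.
\item $t=h(T)$ and $\sigma=C$, where $T>0$ and $\theta=\theta_T$.
\item $t\ge1+b$ and $\sigma=t-1$.
\end{enumerate}
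\end{definition}

Case (b) covers $1<t\le h(0)$. By Lemma~\ref{lem} and the intermediate value theorem, every $t>0$ therefore belongs to an admissible pair. Proposition~\ref{prop:ex} will show that $\sigma$ is determined by $t$. In cases (b) and (c) we have $0<\sigma\le C<1$, and \eqref{path} gives
\begin{equation}\label{step}
p+\frac{C-\sigma}\nu-\sigma=(t-1)c,\qquad q+\sigma T=(t-1)s .
\end{equation}

\begin{theorem}\label{thm:main}
Let $(t,\sigma)$ be admissible and let $f\in\mathcal P$. Then the iterates of Algorithm~\ref{Alg} satisfy
\[
f(x^{N+1})\le\sigma^{2N}f(x^1)\qquad\text{for all }N\ge1.
\]
\end{theorem}

\begin{proof}
It is enough to treat $N=1$. Fix $T\ge0$ and put
\[
Y=\frac{\|g^1\|^2}{1+T^2},\qquad Z=u^1-\frac Y{2\nu},\qquad
A=\frac{C^2}{2\nu}(1+\nu\lambda),\qquad B=C\cos\omega\varphi .
\]
We claim that, along the path \eqref{path},
\begin{equation}\label{claim}
F\le YA+ZB\qquad\text{on }J_T.
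\end{equation}
Add \eqref{I1} with multiplier $\frac CS$ and \eqref{I3} with multiplier $\frac{\omega^2S}{2\nu C}$ to the right-hand side of \eqref{HJ}. By \eqref{id1} and \eqref{id2}, the terms in $\|g\|^2$ and $\langle g,g^1\rangle$ cancel, and we are left with
\begin{equation}\label{dineq}
F'\le-\frac{\omega^2S}{C}F+\frac CS\,D .
\end{equation}

Next we check that $YA+ZB$ satisfies \eqref{dineq} with equality. The identity
\[
\frac{C^2}{2\nu}=\frac1{2\nu}-(cp+sq)-\frac\rho2(p^2+q^2)
\]
holds at $\varphi=0$, and both sides have derivative $-\omega^2SC/\nu$. Insert $p=\lambda C+\eta c$ and $q=\eta s$, and use \eqref{id1}. This gives the first of the identities
\begin{equation}\label{AB}
\begin{aligned}
D_A&:=A-\frac1{2\nu}+\eta\left(1+\tfrac\rho2\eta\right)(1+T^2)=-\frac{\lambda cCS}{2s},\\
D_B&:=B-1=-\omega S\sin\omega\varphi,
\end{aligned}
\end{equation}
and the second is immediate. Differentiation, using \eqref{id2}, now shows that
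\[
A'=-\frac{\omega^2S}CA+\frac CSD_A,\qquad B'=-\frac{\omega^2S}CB+\frac CSD_B .
\]
Let $E=F-YA-ZB$. Then $D=E+YD_A+ZD_B$, so \eqref{dineq} becomes $E'\le\frac{(SC)'}{SC}E$. Thus $E/(SC)$ is non-increasing. By \eqref{I2} and the orders of $\lambda$ and $\eta$ found in the proof of Lemma~\ref{lem},
\[
E\le\frac{\eta^2}{2\lambda}\|g^1\|^2-Y\Big(A-\frac1{2\nu}\Big)-Z(B-1)=O(\varphi S)\qquad\text{as }\varphi\downarrow0.
\]
Hence $\limsup_{\varphi\downarrow0}E/(SC)\le0$, and \eqref{claim} follows.

\emph{Case (a).} For $t<1$, take $\lambda=1-t$ and $\eta=t-1$ in \eqref{aux}. Then $z=x^1$ and $F=f^1-\frac t2\|g^1\|^2\le(1-\mu t)f^1$. Now apply \eqref{vert}. The case $t=1$ follows by continuity.

\emph{Case (b).} Here $T=0$, and $\lambda\le1$ at $\varphi=\theta$. By \eqref{claim} and \eqref{PL},
\[
F\le C^2\left(f^1-\tfrac{1-\lambda}2\|g^1\|^2\right)\le C^2(1-\mu+\mu\lambda)f^1 .
\]
Since $\eta=t-1$, inequality \eqref{vert} gives $f^2\le\sigma^2f^1$.

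\emph{Case (c).} At $\varphi=\theta$, put $a=\lambda-1=Tc/s$ and $\delta=t-1-\eta=TC/s$. Then $x^2-z=ag-\delta g^1$, and the upper curvature bound gives
\[
f^2\le f(z)+\langle g,x^2-z\rangle+\tfrac12\|x^2-z\|^2
=F+\tfrac{a\lambda}2\|g\|^2-\delta\lambda\langle g,g^1\rangle+\tfrac{\delta^2}2\|g^1\|^2 .
\]
Add \eqref{I1} with multiplier $TC/S$. The terms containing $g$ cancel again. As $E\le0$,
\[
f^2\le Y\left(A+\tfrac{TC}SD_A+\tfrac{\delta^2}2(1+T^2)\right)+Z\left(B+\tfrac{TC}SD_B\right).
\]
By \eqref{AB}, the coefficient of $Z$ is $C^2$. Since $1+T^2=c^2+s^2$, the coefficient of $Y$ is
\[
\tfrac{C^2}2\left(\tfrac1\nu+\lambda-a\lambda+a^2+T^2\right)=\tfrac{C^2}2\left(\tfrac1\nu+1+T^2\right).
\]
Therefore $f^2\le C^2\left(u^1+\frac12\|g^1\|^2\right)=\sigma^2f^1$.

\emph{Case (d).} Letting $T\to\infty$ in case (c) proves the bound for $t=1+b$. For $t\ge1$, the derivative of $f(x^1-tg^1)-(t-1)^2f^1$ with respect to $t$ is at most $(t-1)(\|g^1\|^2-2f^1)=-2(t-1)u^1\le0$. So the bound persists for all larger $t$.
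\end{proof}

We now show that the bound is attained. Theorem~\ref{thm:int} does not suffice for this, because \eqref{PL} must hold at every point. We instead interpolate a whole curve of data, using the convex hull and conjugation device of \cite{THG}; see also \cite{LL}.

\begin{proposition}\label{prop:ex}
Let $(t,\sigma)$ be admissible and let $n\ge2$. There exist $f\in\mathcal P$ and $x^1$ such that $f(x^{N+1})=\sigma^{2N}f(x^1)>0$ for all $N$. Consequently, the optimal value of \eqref{PEP} is $\sigma^{2N}$.
\end{proposition}

\begin{proof}
In case (a) take $f=\frac\mu2\|\cdot\|^2$, and in case (d) take $f=\frac12\|\cdot\|^2$. Consider cases (b) and (c). We may assume $n=2$, since $f$ can be taken independent of further variables. Theorem~\ref{thm:main}, applied to the two quadratics, gives $t-1\le\sigma<1$ and $\sigma\ge1-\mu t$. In particular,
\begin{equation}\label{sig}
\sigma\ge1-2\mu .
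\end{equation}

\emph{Step 1: a zigzag curve.} Let $\tau(\varphi)=(\cos\varphi,\sin\varphi)$ and $\nn(\varphi)=(\sin\varphi,-\cos\varphi)$. The arc
\[
\varphi\mapsto p\,\tau+q\,\nn,\qquad0\le\varphi\le\theta,
\]
starts at $y^1=0$. By \eqref{ode}, its velocity is $\frac{\omega^2}\nu S\tau$, so its length up to $\varphi$ is $(1-C(\varphi))/\nu$. Continue it by a segment of length $(C(\theta)-\sigma)/\nu$ in the direction $\tau(\theta)$; in case (c) this length is zero. The arc and the segment form the first \emph{piece}. It has length $(1-\sigma)/\nu$, and we call its end point $y^2$.

Let $R$ be the reflection with $R\tau(\varphi)=\tau(\theta-\varphi)$ and $R\nn(\varphi)=-\nn(\theta-\varphi)$. Define piece $k+1$ as the image of piece $k$ under $y\mapsto y^2+\sigma Ry$, and let $y^k$ be the starting point of piece $k$. Consecutive pieces join with a common tangent. Together with their limit point they form a curve of length $1/\nu$. We parametrize it as $\gamma(\ell)$, where $\ell\in[0,1/\nu]$ is the \emph{remaining} length, so that $y^k=\gamma(\sigma^{k-1}/\nu)$. For $\ell>0$, the direction of travel $v(\ell)=-\gamma'(\ell)$ belongs to the $R$-invariant set $K=\{\tau(\varphi):0\le\varphi\le\theta\}$, and $v(\sigma\ell)=Rv(\ell)$.

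We shall need the estimate
\begin{equation}\label{fwd}
\langle v(\ell_0),\gamma(\ell)-\gamma(\ell_0)\rangle\ge\tfrac12\max\{0,\sigma\ell_0-\ell\},\qquad0\le\ell\le\ell_0,\quad \ell_0>0.
\end{equation}
The left-hand side is $I=\int_\ell^{\ell_0}\chi$, where $\chi(r)=\langle v(\ell_0),v(r)\rangle$. We have $\chi\ge0$ because $\theta<\pi/2$. If $v(\ell_0)=\tau(\varphi_0)$ and $v(r)=\tau(\varphi)$, then
\[
\chi(r)+\chi(\sigma r)=2\cos\left(\tfrac\theta2-\varphi_0\right)\cos\left(\tfrac\theta2-\varphi\right)\ge1 .
\]
For $\ell\le\sigma\ell_0$, integration over $[\ell/\sigma,\ell_0]$ gives $(1+1/\sigma)I\ge\ell_0-\ell/\sigma$. This proves \eqref{fwd}.

\emph{Step 2: the function.} Define
\begin{equation}\label{hull}
\psi(y)=\min\Big\{\sum_i\alpha_i\left(\tfrac\nu2\ell_i^2+\tfrac\rho2\|\gamma(\ell_i)\|^2\right):\ \sum_i\alpha_i\gamma(\ell_i)=y\Big\},
\end{equation}
where the minimum runs over finite convex combinations, and $\psi(y)=\infty$ if there are none. By compactness of the curve, the minimum is attained and $\psi$ is closed and convex. Put
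\[
u=\psi-\tfrac\rho2\|\cdot\|^2,\qquad f(x)=\min_y\left\{u(y)+\tfrac12\|x-y\|^2\right\}.
\]
Jensen's inequality gives $u\ge0$, and $u(\gamma(0))=0$. Hence $f^\star=0$. The function $\frac12\|\cdot\|^2-f$ is the conjugate of $\psi+\frac{1-\rho}2\|\cdot\|^2$, so it is convex and $(1-m)$-smooth. Thus $f$ has curvature in $[m,1]$.

By conjugacy, $\nabla f(y+g)=g$ if and only if $g+\rho y\in\partial\psi(y)$, and in that case $f(y+g)=u(y)+\frac12\|g\|^2$. The inclusion means that $u(y)$ is finite and that the quadratic
\[
Q(y')=u(y)+\langle g,y'-y\rangle-\tfrac\rho2\|y'-y\|^2
\]
satisfies $Q(\gamma(\ell))\le\frac\nu2\ell^2$ for all $\ell$. Since $Q+\frac\rho2\|\cdot\|^2$ is affine, equality then holds at every $\ell_i$ that has positive weight in an optimal combination \eqref{hull}.

\emph{Step 3: the P\L\ inequality.} Take any $x$, and put $g=\nabla f(x)$ and $y=x-g$. Inequality \eqref{PL} at $x$ is equivalent to $\|g\|^2\ge2\nu u(y)$. Take an optimal combination \eqref{hull} with positive weights, and let $\ell_0$ be the largest $\ell_i$. If $\ell_0=0$, then $u(y)=0$ and there is nothing to prove. Otherwise put
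\[
v=v(\ell_0),\quad e=-\nabla Q(\gamma(\ell_0)),\quad \zeta=e-\nu\ell_0v,\quad
\xi_i=\gamma(\ell_i)-\gamma(\ell_0),\quad \xi=\sum_i\alpha_i\xi_i .
\]
The function $\frac\nu2\ell^2-Q(\gamma(\ell))$ is minimal at $\ell_0$. Its left derivative there is $\nu\ell_0-\langle e,v\rangle\le0$, whence $\|\zeta\|^2\le\|e\|^2-\nu^2\ell_0^2$. Expanding $Q$ around $\gamma(\ell_0)$ gives
\[
g=-e-\rho\xi,\qquad u(y)=\tfrac\nu2\ell_0^2-\langle e,\xi\rangle-\tfrac\rho2\|\xi\|^2 .
\]
The number $\kappa=\frac{2\rho(\nu+\rho)}{\nu+2\rho}$ satisfies $\kappa^2\le\rho(\nu+\rho)$. Therefore
\begin{align*}
\|g\|^2-2\nu u(y)&\ge\|\zeta\|^2+2(\nu+\rho)\langle e,\xi\rangle+\rho(\nu+\rho)\|\xi\|^2\\
&\ge2(\nu+\rho)\langle e,\xi\rangle-2\kappa\langle\zeta,\xi\rangle
=\frac{2\nu(\nu+\rho)}{\nu+2\rho}\sum_i\alpha_i\langle e+2\rho\ell_0v,\xi_i\rangle .
\end{align*}
We show that each term is non-negative. Write $\ell_i=(1-d)\ell_0$ with $0\le d\le1$. From $Q(\gamma(\ell_i))=\frac\nu2\ell_i^2$, $\|\xi_i\|\le d\ell_0$ and $\rho\le1$, we get
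\[
\langle e,\xi_i\rangle=\tfrac\nu2(\ell_0^2-\ell_i^2)-\tfrac\rho2\|\xi_i\|^2
\ge\tfrac{\rho\ell_0^2}2\left(\nu d(2-d)-d^2\right)=\tfrac{\rho\ell_0^2}2(1+\nu)\,d\,(2\mu-d).
\]
By \eqref{sig} and \eqref{fwd}, $2\rho\ell_0\langle v,\xi_i\rangle\ge\rho\ell_0^2\max\{0,d-2\mu\}$. If $d\le2\mu$, both bounds are non-negative. If $d>2\mu$, then $\mu<\frac12$ and $(1+\nu)d<2$, so their sum is non-negative. Hence $f\in\mathcal P$.

\emph{Step 4: the iterates.} Put
\[
g^1=-\tau(0)-T\nn(0),\qquad g^k=(\sigma R)^{k-1}g^1,\qquad x^k=y^k+g^k .
\]
In the frame $(\tau(\theta),\nn(\theta))$ we have $g^1=-(c,s)$, $g^2=\sigma(-1,T)$ and $y^2=\left(p+\frac{C-\sigma}\nu,\,q\right)$. Thus \eqref{step} says that $x^2=x^1-tg^1$. By self-similarity, $x^{k+1}=x^k-tg^k$ for all $k$.

It remains to identify the values and gradients of $f$ at these points. Let
\[
Q_k(y)=\tfrac{\sigma^{2k-2}}{2\nu}+\langle g^k,y-y^k\rangle-\tfrac\rho2\|y-y^k\|^2 .
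\]
Define a vector field $V$ on the first piece by $V=C\tau+S\nn$ on the arc and $V=\nu\ell\,\tau(\theta)$ on the segment. Carry it to the later pieces by $\sigma R$. Then $\langle V,v\rangle=\nu\ell$ along the whole curve. By \eqref{ode}, $W=\rho\gamma-V$ has the constant value $W^k=\rho y^k+g^k$ on the $k$-th arc.

Between the first two arcs, $W$ changes by the jump $S(\theta)\nn(\theta)$, then by non-negative multiples of $\tau(\theta)$ along the segment, and then by the jump $\sigma T\nn(\theta)$. Each of these increments has non-negative inner product with every vector of $K$. The same holds for all later increments, since $RK=K$.

The derivative of $\frac\nu2\ell^2-Q_k(\gamma(\ell))$ in the direction of travel is $\langle W-W^k,v\rangle$. It is therefore non-positive before $y^k$ and non-negative after $y^k$. Hence $Q_k(\gamma(\ell))\le\frac\nu2\ell^2$ for all $\ell$, with equality at $y^k$. It follows from \eqref{hull} that $u(y^k)=Q_k(y^k)$, and Step~2 gives
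\[
\nabla f(x^k)=g^k,\qquad f(x^k)=\tfrac12\sigma^{2k-2}\left(\tfrac1\nu+1+T^2\right).\qedhere
\]
\end{proof}

We may now write $\sigma=\sigma(t)$, and \eqref{main} is proved and exact. The next theorem shows that the best step length is the one at which consecutive gradients in the example are orthogonal.

\begin{theorem}\label{thm:opt}
There is a unique $T^\star\in(0,1)$ with $\theta_{T^\star}=\frac\pi2-2\arctan T^\star$. Let $t^\star=h(T^\star)$. Then $\sigma$ is strictly decreasing on $(0,t^\star]$ and strictly increasing on $[t^\star,\infty)$. Hence $t^\star$ is the unique optimal constant step length for every $N$ and every $n\ge2$.
\end{theorem}

\begin{proof}
Let $\iota(T)$ be the value of $c-Ts=(1-T^2)\cos\varphi-2T\sin\varphi$ at $\varphi=\theta_T$. The function $\iota$ is continuous, positive at $T=0$, and negative for $T\ge1$. For $0<T<1$, put $\beta=\frac\pi2-2\arctan T\in J_T$, so that $c(\beta)=T$ and $s(\beta)=1$. Then $\iota(T)$ has the sign of $\beta-\theta_T$. By Lemma~\ref{lem}, this is the sign of $\lambda(\beta)-1-T^2$. Substituting $\varphi=\beta-r$ in the integral in \eqref{id1} gives
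\begin{gather*}
\lambda(\beta)=\frac{\omega^2}\nu\int_0^\beta(\cos r-T\sin r)\Big(P\cos\omega r-\frac{\sin\omega r}\omega\Big)\,dr,\\
P=\frac{S(\beta)}{C(\beta)}=\frac{\tan(\omega\beta+\arctan\omega T)}\omega .
\end{gather*}
The number $P$ decreases with $T$, because $\frac1{1+\omega^2T^2}<\frac2{1+T^2}$. So both factors of the integrand are positive and decrease with $T$, and $\beta$ decreases as well. Hence $\lambda(\beta)-1-T^2$ is strictly decreasing. It follows that $\iota$ has a unique zero $T^\star$, is positive before it, and is negative after it.

Every $t<t^\star$ falls under case (a), case (b), or case (c) with $T<T^\star$. Every $t>t^\star$ falls under case (d), or case (c) with $T>T^\star$. In cases (b) and (c), the example of Proposition~\ref{prop:ex} has $\langle g^1,g^2\rangle=\sigma(c-Ts)$. So there is a worst-case example with $\langle g^1,g^2\rangle>0$ if $t<t^\star$, and one with $\langle g^1,g^2\rangle<0$ if $t>t^\star$.

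For this example, $f(x^1-t'g^1)/f^1\le\sigma(t')^2$ for all $t'>0$. At $t'=t$ equality holds, and the left-hand side has derivative $-\langle g^1,g^2\rangle/f^1$. Thus $\sigma(t')>\sigma(t)$ for all $t'$ slightly below $t$ if $t<t^\star$, and for all $t'$ slightly above $t$ if $t>t^\star$. Finally, $\sigma^2$ is continuous: it is the supremum of the functions $t\mapsto f(x^1-tg^1)/f^1$, which are locally Lipschitz uniformly in $f$ and $x^1$ because $\|g^1\|^2\le2f^1$. The monotonicity statements follow.
\end{proof}

For $L$-smooth functions we have $\rho=\frac12$ and $\omega^2=\frac{2\mu}{1+\mu}$. By \eqref{id1} and \eqref{step}, the optimal parameters are given by
\[
\frac{\tan(\omega\beta+\arctan\omega T)}\omega=\frac{1-T^2}{2T},\qquad
\sigma(t^\star)=\cos\omega\beta-\omega T\sin\omega\beta,\qquad t^\star=\frac{\sigma(t^\star)}T-1,
\]
where $\beta=\frac\pi2-2\arctan T$. For $\mu=\frac14$, this gives $t^\star\approx1.55$ and $\sigma(t^\star)^2\approx0.469$, while the smallest value of \eqref{old} is about $0.663$. As $\mu\to0$, the first equation becomes $\beta+T=\frac{1-T^2}{2T}$, with root $T\approx0.35162$. Then $t^\star\to\frac1T-1$ and $(1-\sigma(t^\star)^2)/\mu\to2\beta(\beta+2T)$, which are the constants stated in the introduction.

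For convex functions we have $\mu b^2+b=1-\mu$ and $\frac{1-\mu}{1+\mu}\le\sigma(t^\star)\le b$, where the lower bound comes from quadratics. Hence $\sigma(t^\star)^2=1-4\mu+O(\mu^2)$, as under strong convexity. The best factor in \cite{AKZ23} for this case is $1-3\mu+O(\mu^2)$.

The exact rate also bears on the search for interpolation conditions for $\mathcal P$ \cite{RHT,HL}. In general, such conditions cannot consist of finitely many polynomial or semidefinite constraints, even with auxiliary variables.

\begin{corollary}
Let $n\ge2$, and suppose that $m=0$ or that $\omega$ is irrational. Then the set of two-point data $(x^i,g^i,f^i)_{i=1,2}$ that can be interpolated by a function in $\mathcal P$ is not semialgebraic.
\end{corollary}

\begin{proof}
Suppose that it is. By Proposition~\ref{prop:ex} with $N=1$ and the Tarski--Seidenberg theorem, $\sigma$ and its derivative are semialgebraic functions. In case (b), \eqref{step} gives $\sigma/\mu=p+C/\nu-(t-1)c$. The partial derivative of the right-hand side with respect to $\theta$ is $(t-1)s-q=0$, so $\sigma'(t)=-\mu\cos\theta$. Since $t=1+\eta(\theta)$, some non-zero polynomial $\Phi$ satisfies $\Phi(\cos\theta,\eta(\theta))=0$ on $(0,\theta_0)$. Here
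\[
\eta(\theta)=\frac1\rho\Big(\frac{\sin\omega\theta}{\omega\sin\theta}-1\Big)\quad\text{if }m<0,\qquad
\eta(\theta)=\frac{1-\theta\cot\theta}{2\nu}\quad\text{if }m=0 .
\]
These functions are meromorphic, so the identity holds for all $\theta\notin\pi\mathbb Z$. For each $\theta\in(0,\theta_0)$, the numbers $\eta(\theta+2\pi j)$, $j\in\mathbb Z$, take infinitely many values. Hence $\Phi(\cos\theta,\cdot)$ vanishes identically for all these $\theta$, and $\Phi=0$. This is a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have solved the performance estimation problem for the gradient method with a constant step length under the global P\L\ inequality, for every lower curvature bound $m\le0$. The $N$-step worst case is exactly the $N$-th power of the one-step worst case, and it occurs in the plane. In particular, the non-geometric initial phase found in \cite{HL} for $t>\sqrt3/L$ belongs to the relaxation and not to the method.

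For varying step lengths, Theorem~\ref{thm:main} gives the factor $\prod_k\sigma(t_k)^2$. We do not claim that this is exact, since our example relies on self-similarity. Two questions remain for $L$-smooth P\L\ functions: whether some schedule of step lengths beats the constant step length $t^\star$, and what the best rate is among all first-order methods.

\begin{thebibliography}{99}

\bibitem{AKZ22} H. Abbaszadehpeivasti, E. de Klerk, M. Zamani: The exact worst-case convergence rate of the gradient method with fixed step lengths for $L$-smooth functions. Optim. Lett. 16, 1649--1661 (2022)

\bibitem{AKZ23} H. Abbaszadehpeivasti, E. de Klerk, M. Zamani: Conditions for linear convergence of the gradient method for non-convex optimization. Optim. Lett. 17, 1105--1125 (2023)

\bibitem{CCSW} Y. Chen, S. Chewi, A. Salim, A. Wibisono: Improved analysis for a proximal algorithm for sampling. In: Conference on Learning Theory (2022)

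\bibitem{DT} Y. Drori, M. Teboulle: Performance of first-order methods for smooth convex minimization: a novel approach. Math. Program. 145, 451--482 (2014)

\bibitem{HL} W. Hong, S. Ling: Multi-step performance estimation for gradient descent under the Polyak--\L ojasiewicz condition. arXiv:2611.06713 (2026)

\bibitem{KNS} H. Karimi, J. Nutini, M. Schmidt: Linear convergence of gradient and proximal-gradient methods under the Polyak--\L ojasiewicz condition. In: ECML PKDD (2016)

\bibitem{LL} J.-M. Lasry, P.-L. Lions: A remark on regularization in Hilbert spaces. Israel J. Math. 55, 257--266 (1986)

\bibitem{Polyak} B. T. Polyak: Gradient methods for the minimisation of functionals. USSR Comput. Math. Math. Phys. 3, 864--878 (1963)

\bibitem{RGP} T. Rotaru, F. Glineur, P. Patrinos: Tight convergence rates of the gradient method on smooth hypoconvex functions. arXiv:2203.00775 (2022)

\bibitem{RHT} A. Rubbens, J. M. Hendrickx, A. Taylor: A constructive approach to strengthen algebraic descriptions of function and operator classes. J. Nonsmooth Anal. Optim. 6, 15673 (2026)

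\bibitem{THG} A. B. Taylor, J. M. Hendrickx, F. Glineur: Smooth strongly convex interpolation and exact worst-case performance of first-order methods. Math. Program. 161, 307--345 (2017)

\bibitem{YFL} P. Yue, C. Fang, Z. Lin: On the lower bound of minimizing Polyak--\L ojasiewicz functions. In: Conference on Learning Theory (2023)

\end{thebibliography}

\end{document}
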